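\documentclass[prd,nofootinbib,amsmath,amssymb,aps,11pt]{revtex4-2}
\usepackage{amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\cV}{{\cal V}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cF}{{\cal F}}

\begin{document}
\title{Neutron stars in Gauss-Bonnet gravity -- a sharp criterion for gravitational phase transitions and the stability of the scalarized phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical models of neutron stars in scalar-Gauss-Bonnet gravity suggest a first-order transition between a general relativistic (GR) and a scalarized phase. This evidence concerns one equation of state, and stability has been inferred without solving the coupled perturbation problem. We prove that the transition occurs for a general barotropic equation of state and for both signs of the coupling $\pm(1-e^{-\beta(\varphi^2+\kappa\varphi^4)})/2\beta$. If $\kappa/\beta>1/2$ and $\beta\kappa$ is large enough, every strictly stable GR star has, at a suitable coupling strength, a scalarized twin of the same baryon and gravitational mass. Both stars solve the full field equations and neither has a growing radial mode. The constant $1/2$ is sharp: for $\kappa/\beta\le1/2$ the coexistence window closes as $\beta\to\infty$. The result extends to a purely quartic exponent, for which there is no tachyonic instability. We also derive an energy principle for radial pulsations with full backreaction. For arbitrary $\beta$, it shows that a branch bifurcating towards the stable side of the GR sequence generically starts with exactly one unstable mode.
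\end{abstract}

\maketitle

\section{Introduction}

Neutron stars probe dense matter and strong gravity at the same time, and the two can imitate each other. Two stable stars of equal mass, for example, are usually regarded as a sign of a first-order phase transition in the core. In scalar-tensor theories with spontaneous scalarization \cite{DEF93}, a similar discontinuity can be produced by gravity alone \cite{Kuan22}. Such transitions are now well described by Landau theory \cite{DEF96,Unluturk25,Muniz25,Ozinan26}, and the role of baryon number conservation in them has been clarified \cite{Cembranos26}.

In scalar-Gauss-Bonnet (sGB) gravity, stars are scalarized by the curvature \cite{Silva18,DY18}. Following the discovery of nonlinear black hole scalarization \cite{DY22}, Doneva, Kr\"uger, Staykov and Yordanov \cite{DKSY} added a quartic term to the coupling function. For the APR4 equation of state (EoS) and several parameter values, they found two scalarized branches coexisting with linearly stable general relativistic (GR) stars. They argued from binding energies and from evolutions on a fixed background that one branch is stable and the other is not, and they left the linear stability analysis open. Yamak et al.\ \cite{Yamak26} recently interpreted these solutions in Landau's terms and found branches with gaps. Their study is also numerical, uses the same EoS, and notes that its stability arguments are not proofs.

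Related analytical work includes the ghost and gradient conditions for stars in Horndeski theories \cite{Kase22,Minamitsuji22}, the sign structure of the Gauss-Bonnet invariant inside GR stars \cite{Hansraj26}, and weakly nonlinear expansions for black holes \cite{Parida26}. Radial modes have been computed for stars in scalar-tensor theory \cite{Mendes18} and for nonlinearly scalarized black holes \cite{Blazquez22}. To our knowledge, neither the existence of the stellar phase transition in sGB gravity nor the stability of its phases has been proved, and the range of couplings producing it has not been determined.

The present paper answers these questions when the backreaction is small but finite. The transition is controlled by the sign of $\kappa-\beta/2$, whatever the EoS. A Landau expansion is not enough for this purpose, because the stable phase in general probes the whole coupling function. We use global variational arguments instead. We also obtain two instability results that need no restriction on $\beta$.

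Section~\ref{sec:theory} sets up the reduced field equations, and Section~\ref{sec:coupling} introduces the coupling function and its two critical strengths. The results are stated and proved in Section~\ref{sec:results}. We close with a discussion.

\section{Scalar-Gauss-Bonnet gravity}
\label{sec:theory}

We use geometrized units and the action
\begin{equation}
{\cal S}=\frac1{16\pi}\int d^4x\sqrt{-g}\,\Big[R-2\nabla_\mu\varphi\nabla^\mu\varphi+h(\varphi){\cal R}^2_{GB}\Big]+{\cal S}_{\rm matter},\qquad h=\lambda^2f .
\end{equation}
The matter is a barotropic perfect fluid with specific enthalpy $\mu$, pressure $p(\mu)$, rest-mass density $n=dp/d\mu$ and energy density $\rho=\mu n-p$. We assume that $p=0$ for $\mu\le1$ and $n>0$ for $\mu>1$, and that $n$ is continuous and is $C^1$ except at finitely many points. We also assume that $dn/d\mu$ and the sound speed are bounded on bounded intervals of $\mu$. Piecewise polytropes whose outermost adiabatic index lies in $(1,2]$, such as the fits of \cite{Read09}, satisfy these conditions. Density jumps are excluded.

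The metric is
\begin{equation}
ds^2=-e^{2\Phi(t,r)}dt^2+e^{2\Lambda(t,r)}dr^2+r^2d\Omega^2 .
\end{equation}
Primes and dots denote $\partial_r$ and $\partial_t$, and subscripts such as in $h_\varphi$ denote derivatives. We abbreviate
\begin{equation}
c=e^{-\Lambda},\qquad \cV=4\pi r^2/c,\qquad w=e^\Phi c(1-c^2)\Phi' .
\end{equation}
The Gauss-Bonnet density is a total derivative,
\begin{equation}\label{eq:GB}
r^2e^{\Phi+\Lambda}{\cal R}^2_{GB}=8\,\partial_t\big[(1-c^2)e^{\Lambda-\Phi}\dot\Lambda\big]-8w' .
\end{equation}
Let $a(t,r)$ be the baryon mass inside radius $r$. Then $4\pi r^2n=(c^2a'^2-e^{-2\Phi}\dot a^2)^{1/2}$, and the matter Lagrangian is $-e^\Phi\cV\rho(n)$. Up to boundary terms and terms of order $\dot a^4$, the action becomes $\int(T-U)\,dt\,dr$, where
\begin{align}
T&=e^{-\Phi}\left[\frac{r^2\dot\varphi^2}{2c}-\frac{2(1-c^2)}{c}\dot\Lambda\dot h+\frac{\mu\dot a^2}{2c^2a'}\right],\label{eq:T}\\
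U&=e^{\Phi}\left[-\frac1{2c}-\frac c2(1+2r\Phi')+\frac12r^2c\varphi'^2+\cV\rho(a'/\cV)\right]-2wh' .\label{eq:U}
\end{align}
No information is lost by fixing the gauge, since the $tr$ and angular field equations follow from the others by the Bianchi identity and regularity at the center.

Define
\begin{equation}\label{eq:mj}
m=r(1-c)-2c(1-c^2)h',\qquad j=r^2c\varphi'-2c(1-c^2)\Phi'h_\varphi ,
\end{equation}
and $Z=r+2(1-3c^2)h'$. Then $U_{\Phi'}=e^\Phi(m-r)$, $U_{\varphi'}=e^\Phi j$ and $U_{a'}=e^\Phi\mu$. Varying $\Phi$, $\varphi$, $\Lambda$ and $a$ gives the static equations
\begin{align}
m'&=\cV\rho-\frac{(1-c)^2}{2c}+\frac12r^2c\varphi'^2,\label{eq:tt}\\
(e^\Phi j)'&=-2wh_{\varphi\varphi}\varphi',\label{eq:sc}\\
2c^2Z\Phi'&=1-c^2+r^2c^2\varphi'^2+8\pi r^2p,\label{eq:rr}\\
\mu e^\Phi&=\mu_\infty={\rm const}.\label{eq:hyd}
\end{align}
These are the equations of \cite{DY18,Yamak26} in first-order form. We set $\Phi(\infty)=0$ and use (\ref{eq:hyd}) to continue $\mu$ outside the star. The gravitational and baryon masses are $M=m(\infty)$ and $M_0=a(\infty)$.

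Equation (\ref{eq:tt}) is the constraint $U=(U_{\Phi'})'$. It does not contain $\Phi$, so it may be linearized at fixed $\Phi$. The other three background equations give
\begin{equation}\label{eq:dU}
\delta U=(e^\Phi j\,\delta\varphi+\mu_\infty\delta a)' ,
\end{equation}
while $\delta U_{\Phi'}=e^\Phi\delta m$. Integrating from the center, we find
\begin{equation}\label{eq:first}
\delta m=\mu\,\delta a+j\,\delta\varphi .
\end{equation}
This local first law holds also for time-dependent perturbations, because $T$ is quadratic in the velocities.

\section{Coupling function and nonlinear scalarization}
\label{sec:coupling}

We treat both couplings of \cite{DKSY} together,
\begin{equation}
f(\varphi)=\frac{\sigma}{2\beta}\Big(1-e^{-\beta(\varphi^2+\kappa\varphi^4)}\Big),\qquad\sigma=\pm1,\quad\beta>0,\quad\kappa\ge0 .
\end{equation}
To separate the shape of the coupling from the size of the backreaction, put
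\begin{equation}
\eps=\frac1{\beta+\sqrt{\beta\kappa}},\qquad\tau=\beta\eps,\qquad\gamma=\frac{\lambda^2}{\tau},\qquad\varphi=\sqrt\eps\,\psi .
\end{equation}
Then $h=\eps H(\psi)$, with
\begin{equation}
H=\sigma\gamma F,\qquad F(\psi)=\frac12\Big(1-e^{-\tau\psi^2-(1-\tau)^2\psi^4}\Big).
\end{equation}
Thus $\eps$ is small if either $\beta$ or $\beta\kappa$ is large. We allow all $\tau\in[0,1]$, the value $\tau=0$ being the purely quartic exponent. Each derivative of $F$ is bounded uniformly in $\tau$, and
\begin{equation}\label{eq:Fexp}
F=\frac\tau2\psi^2+\frac\Delta2\psi^4+O(\psi^6),\qquad\Delta=(1-\tau)^2-\frac{\tau^2}2=\tau\eps\Big(\kappa-\frac\beta2\Big).
\end{equation}
We write $L=\sup_\psi F_{\psi\psi}$.

Fix $\sigma$, the EoS, and a compact interval $I$ of baryon masses on a continuous sequence of GR stars of finite radius. We assume these stars to be strictly stable in GR, meaning that their lowest squared radial frequency is positive \cite{Chandra64}.

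At $\eps=0$ the metric and the fluid are those of GR, and
\begin{equation}\label{eq:test}
(P\psi')'=-\gamma qF_\psi(\psi),\qquad P=r^2e^\Phi c,\qquad q=-2\sigma w' .
\end{equation}
The weight $q$ is continuous, $O(r^2)$ at the center and $O(r^{-4})$ at infinity. It takes both signs, because $w$ is positive and vanishes at both ends (cf.\ \cite{Yagi16,Hansraj26}). Equation (\ref{eq:test}) is the Euler-Lagrange equation of
\begin{equation}
E[\psi]=\int\Big(\frac12P\psi'^2-\gamma qF(\psi)\Big)
\end{equation}
on the space $\cY$ of functions with $\int r^2\psi'^2<\infty$ and $\psi(\infty)=0$. Integrals without limits are over $0<r<\infty$.

Two critical couplings are defined by
\begin{equation}\label{eq:crit}
\frac1{\lambda_c^2}=\sup_{\cY}\frac{\int q\psi^2}{\int P\psi'^2},\qquad\frac1{\gamma_t}=\sup_{\cY}\frac{2\int qF(\psi)}{\int P\psi'^2},\qquad\lambda_t^2=\tau\gamma_t .
\end{equation}
The first is the threshold of the tachyonic instability of the GR star, for any $\eps$. The second will turn out to locate the phase transition. The GR star is linearly stable in the parameter region
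\begin{equation}
\Omega=\{z=(M_0,\gamma,\tau):\ M_0\in I,\ \gamma>0,\ 0\le\tau\le1,\ \gamma\tau<\lambda_c^2(M_0)\},
\end{equation}
so any scalarization inside $\Omega$ is nonlinear.

\section{Results}
\label{sec:results}

In the theorem below, a \emph{star} is a regular, asymptotically flat solution of (\ref{eq:tt})--(\ref{eq:hyd}) with $\varphi(\infty)=0$ and baryon mass $M_0$. We require it to lie on the root of the central regularity condition \cite{DY18,Yamak26} that has a GR limit, and to have its central enthalpy in a fixed, $\eps$-independent neighborhood of the GR value. No bound on the scalar field is assumed. A star is called \emph{stable} if its radial perturbation equations are hyperbolic and have no growing mode, in the sense of Section~\ref{sec:stab}.

\begin{theorem}
(i) If $\kappa>\beta/2$ then $\lambda_t<\lambda_c$, and otherwise $\lambda_t=\lambda_c$. Always $\gamma_t\ge\lambda_c^2/L$. As $\kappa/\beta\to\infty$, the product $\lambda_t(\kappa/\beta)^{1/4}$ has a finite positive limit.

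For every compact $\cP\subset\Omega$ there are $\eps_0,\delta>0$ such that (ii)--(iv) hold for $z\in\cP$ and $0<\eps<\eps_0$.

(ii) If $\gamma L\le\lambda_c^2$, the GR star is the only star. This covers every $z\in\cP$ with $\kappa\le\beta/2$.

(iii) If $\gamma\ge\gamma_t-\delta$, there are at least two scalarized stars with $\varphi>0$ everywhere. One is stable. The other has a smaller central field and possesses a growing radial mode or, in the marginal case, a static zero mode.

(iv) Every star of least gravitational mass is stable. This mass is continuous in $z$ and equals $M_{\rm GR}+\eps\min_{\cY}E+o(\eps)$.

(v) Take any path in $\Omega$ from a point with $\gamma<\gamma_t$ to a point with $\gamma>\gamma_t$. For all sufficiently small $\eps$, there is a point on it at which the GR star and a stable scalarized star both have the least mass. The central value of $|\psi|$ in the latter is bounded away from zero, uniformly in $\eps$.
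\end{theorem}

Part (v) is the first-order transition. If $\kappa>\beta/2$, part (i) supplies a suitable path for every $M_0\in I$, obtained by varying $\lambda$. The path can also lie within a single theory. Suppose that $\lambda<\lambda_t$ at the lower end of $I$ and that the GR sequence has a bifurcation point in $I$. Then raising $M_0$ to just below the first such point is a path of the required kind.

\subsection{The threshold $\kappa=\beta/2$}

Functions in $\cY$ obey $\psi^2\le r^{-1}\int r^2\psi'^2$. Moreover $\int|q|/r<\infty$, and $F$ and $|\partial_\tau F|$ are bounded by a constant times $\psi^2$. Hence the suprema in (\ref{eq:crit}) are finite and continuous in $(M_0,\tau)$. Trial functions supported where $q>0$ show that they are positive.

By dominated convergence, the integrals containing $q$ are weakly continuous on $\cY$. Therefore the first supremum is attained by some $u$, with $(Pu')'=-\lambda_c^2qu$. The functional $E$ is coercive because $F$ is bounded, so it also attains its minimum. Finite-energy solutions of (\ref{eq:test}) satisfy $P\psi'=-\gamma\int_0^rqF_\psi$ and are regular at the center, and the same holds for $u$. The absolute value of an extremizer is again an extremizer, so a nontrivial one has no zeros. We take $u>0$ and $u(0)=1$.

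Since $q$ changes sign, pointwise bounds on $F$ cannot be inserted under the integral. We avoid this with a Picone-type test function that depends on the solution, a device used for indefinite weights by Brown and Hess \cite{BrownHess}.

\begin{lemma}\label{lem:picone}
If (\ref{eq:test}) has a nontrivial solution in $\cY$, then $\gamma L>\lambda_c^2$.
\end{lemma}

\begin{proof}
We may assume that $\psi>0$ somewhere. For $t>0$ we have $F_\psi(t)>0$, and we define
\begin{equation}
G(t)=\exp\Big(L\int_1^t\frac{d\tilde t}{F_\psi(\tilde t)}\Big),\qquad g=\frac{G}{F_\psi}.
\end{equation}
Put $G=g=0$ for $t\le0$. For $t>0$,
\begin{equation}
\frac{dg}{dt}=\frac{G\,(L-F_{\psi\psi})}{F_\psi^2}\ge0,\qquad\frac{dG}{dt}=Lg,\qquad\frac{d(Gg)}{dt}=(2L-F_{\psi\psi})g^2 .
\end{equation}
So $g$ is bounded near $0$, and $G$ and $Gg$ are locally Lipschitz and vanish at $0$. Their compositions with $\psi$ therefore belong to $\cY$. Testing (\ref{eq:test}) with $G(\psi)g(\psi)$ gives $\gamma\int qG^2=\int P(2L-F_{\psi\psi})g^2\psi'^2$. Consequently
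\begin{equation}
\gamma L\int qG(\psi)^2-\int P\,[G(\psi)']^2=L\int P(L-F_{\psi\psi})g^2\psi'^2>0 .
\end{equation}
The inequality is strict because $F_{\psi\psi}=L$ only at isolated values of $\psi$. The claim follows from (\ref{eq:crit}).
\end{proof}

We can now prove (i). For $\gamma>\gamma_t$ the minimum of $E$ is negative, so the minimizer is nontrivial. Lemma~\ref{lem:picone} then gives $\gamma_t\ge\lambda_c^2/L$. The trial functions $tu$ with $t\to0$ give $\lambda_t\le\lambda_c$.

Let $k=\kappa/\beta\le1/2$ and $\xi=\tau\psi^2$. Then
\begin{equation}\label{eq:Ltau}
\frac{F_{\psi\psi}}\tau=\big[1+6k\xi-2\xi(1+2k\xi)^2\big]e^{-\xi-k\xi^2}\le(1+\xi)e^{-\xi}\le1 .
\end{equation}
Hence $L=\tau$ and $\lambda_t=\lambda_c$.

For $k>1/2$, multiply the equation for $u$ by $u^3$ to get
\begin{equation}\label{eq:u4}
\lambda_c^2\int qu^4=3\int Pu^2u'^2>0 .
\end{equation}
At $\gamma\tau=\lambda_c^2$, the expansion (\ref{eq:Fexp}) gives $E[tu]=-\frac12\gamma\Delta t^4\int qu^4+O(t^6)$. This is negative for small $t\neq0$, so $\lambda_t<\lambda_c$.

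Finally, $\lambda_t^2=\gamma_t/(1+\sqrt k)$, and $\gamma_t$ is continuous at $\tau=0$. This gives the stated limit.

\subsection{Equilibrium solutions with backreaction}

We shoot from the center without imposing $\psi(\infty)=0$, and write
\begin{equation}
s=\psi(0),\qquad S=\psi(\infty),\qquad D=-j(\infty)/\sqrt\eps .
\end{equation}
The scalar charge is $\sqrt\eps D$.

\begin{lemma}\label{lem:shoot}
Let $z$ range over a compact set and let $\eps\ge0$ be small. There is a constant $s^*$ such that every star has $|s|\le s^*$. On any fixed bounded range of $s$, the regular solutions with baryon mass $M_0$ form a family that is $C^1$ in $(s,z,\eps)$ and reduces to (\ref{eq:test}) at $\eps=0$. Such a family also exists for arbitrary $\eps$ and small $|s|$.
\end{lemma}

\begin{proof}
Put $1-c=r^2b$, $\Phi'=ry$, $\psi'=rv$, $m=r^3\hat m$ and $j=\sqrt\eps\,r^3\hat\jmath$. Equations (\ref{eq:mj}) and (\ref{eq:rr}) become
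\begin{equation}\label{eq:alg}
\begin{gathered}
\hat m=b\big[1-2\eps c(1+c)H_\psi v\big],\qquad\hat\jmath=cv-2c(1+c)H_\psi by,\\
2c^2y\big[1+2\eps(1-3c^2)H_\psi v\big]=(1+c)b+\eps r^2c^2v^2+8\pi p .
\end{gathered}
\end{equation}
At $\eps=0$ they determine $b$, $y$ and $v$ in turn. For small $\eps$ the implicit function theorem thus gives $(b,y,v)$ as smooth functions of $(r^2,\hat m,\hat\jmath,\psi,p)$. This is the root with a GR limit. The construction is uniform in $\psi\in\mathbb R$, since the derivatives of $H$ are bounded.

With $\mu_c$ the central enthalpy and all integrands evaluated at radius $tr$, the remaining equations are
\begin{equation}\label{eq:volterra}
\begin{gathered}
\hat m=\int_0^1t^2\Big[\frac{4\pi\rho}c+\frac{t^2r^2}2\Big(\eps cv^2-\frac{b^2}c\Big)\Big]dt,\\
\hat\jmath=-r^2\int_0^1t^4y\big[\hat\jmath+2c(1+c)H_{\psi\psi}bv\big]dt,\\
\psi=s+r^2\int_0^1tv\,dt,\qquad\mu=\mu_c-r^2\int_0^1t\mu y\,dt .
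\end{gathered}
\end{equation}
At $r=0$, Eqs.~(\ref{eq:alg}) and (\ref{eq:volterra}) reproduce the quartic condition (11) of \cite{Yamak26}, with $\Lambda_2=2b$.

On $[0,r_0]$, all Lipschitz constants in (\ref{eq:volterra}) are $O(r_0^2)$, except for the dependence of $\hat m$ on $\mu$. If we weight $\mu$ by $1/r_0$ in the supremum norm, the system is a contraction for small $r_0$. For $r\ge r_0$ it is a regular system of ordinary differential equations.

In the far exterior put $x=1/r$ and redefine $1-c=xb$, $\Phi'=x^2y$, $\psi'=x^2v$, $m=\hat m$ and $j=\sqrt\eps\,\hat\jmath$. Then (\ref{eq:alg}) holds with $H_\psi\to x^3H_\psi$, $\eps r^2\to\eps x$ and $p=0$, and
\begin{equation}
\begin{gathered}
\frac{d\hat m}{dx}=\frac{b^2}{2c}-\frac{\eps cv^2}2,\qquad\frac{d\hat\jmath}{dx}=y\big[\hat\jmath+2c(1+c)x^3H_{\psi\psi}bv\big],\\
\frac{d\psi}{dx}=-v,\qquad\frac{d\mu}{dx}=\mu y .
\end{gathered}
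\end{equation}
This system is regular at $x=0$.

At $\eps=0$ the solution is global and $|P\psi'|\le\gamma\sup|F_\psi|\int_0^r|q|$ for every $s$. By continuous dependence, uniformly in $s$, the solution remains global for small $\eps$ and $|S-s|\le s^*$ for some constant $s^*$.

The kinks of the EoS do not spoil differentiability in the parameters. Indeed, the right-hand sides are Lipschitz, so difference quotients are bounded. They obey linear integral equations with bounded coefficients, and these converge at all but finitely many radii because $\mu$ is strictly decreasing. Dominated convergence then gives continuous parameter derivatives at each $r>0$.

On the GR sequence $dM_0/d\mu_c\ne0$, since otherwise the tangent to the sequence would be a radial zero mode. We can therefore eliminate $\mu_c$ in favor of $M_0$. Lastly, at $\psi=v=0$ the Jacobian of (\ref{eq:alg}) with respect to $(b,y,v)$ does not depend on $\eps$. The same argument thus applies near $s=0$ for any $\eps$.
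\end{proof}

Stars are the zeros of the odd function $S(s)$, and $s=0$ is the GR star. Evaluating (\ref{eq:first}) at infinity gives the exact relation
\begin{equation}\label{eq:mass}
M-M_{\rm GR}=\eps\,{\cal E}(s),\qquad{\cal E}(s)=-\int_0^sDS_s\,ds .
\end{equation}
At $\eps=0$, an integration by parts gives $dE[\psi]/ds=-DS_s$, so ${\cal E}=E[\psi]$. In this case $S$ is also analytic in $s$, because (\ref{eq:test}) is analytic in $\psi$. As $S-s$ is bounded, $S$ has finitely many zeros.

For a solution $\psi\in\cY$ of (\ref{eq:test}), the second variation of $E$ is
\begin{equation}
Q_0[\chi]=\int\big(P\chi'^2-\gamma qF_{\psi\psi}(\psi)\chi^2\big).
\end{equation}
Suppose that $Q_0\ge0$ on $\cY$. Then the regular linearized solution $\chi_0=\partial_s\psi$ has no zero at finite $r$. Otherwise, truncating it there would give a minimizer of $Q_0$ with a kink. Thus $\chi_0>0$, and one of two cases occurs:
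\begin{equation}\label{eq:alt}
\begin{array}{l}
S_s>0\ \text{and $Q_0$ is coercive, or}\\
S_s=0,\ D_s>0\ \text{and the kernel of $Q_0$ is spanned by $\chi_0$.}
\end{array}
\end{equation}
Here $S_s=D_s=0$ is excluded by uniqueness at $x=0$.

For $z\in\Omega$ the first case holds at $s=0$. Hence there is an $s_*>0$, uniform on $\cP$ for small $\eps$, such that
\begin{equation}\label{eq:gap}
S(s)>0\qquad\text{for }0<s\le s_* .
\end{equation}

Part (ii) now follows. If it failed, there would be stars with $\eps\to0$, $s\in[s_*,s^*]$ and $\gamma L\le\lambda_c^2$. A subsequence would converge to a nontrivial solution of (\ref{eq:test}), contradicting Lemma~\ref{lem:picone}. For $\kappa\le\beta/2$ the hypothesis of (ii) holds by (\ref{eq:Ltau}).

\subsection{Stability analysis through an exact energy principle}
\label{sec:stab}

Consider a regular static solution with arbitrary $\eps$, and put $\alpha=\delta a$, $\chi=\delta\varphi$ and $\ell=\delta\Lambda$. In the quadratic action, $\delta\Phi$ is a Lagrange multiplier for the constraint (\ref{eq:first}), which reads
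\begin{equation}\label{eq:ell}
cZ\,\ell=2c(1-c^2)(h_\varphi\chi)'+\mu\alpha+j\chi .
\end{equation}
If $Z>0$, this eliminates $\ell$, and the $\ell$ equation only determines $\delta\Phi'$. What remains is the Lagrangian $\frac12K[\dot X]-\frac12Q[X]$ for the fluid and scalar perturbation $X$. Radial modes satisfy $Q(X,\cdot)=\omega^2K(X,\cdot)$.

To compare stars of different radii, we set $\nu=(dn/d\mu)^{1/2}$ and write $\alpha'=r\nu\zeta$, $\alpha(0)=0$. Let $\cX$ be the Hilbert space of pairs $X=(\zeta,\chi)$ with norm
\begin{equation}
\|X\|^2=\int(\zeta^2+r^2\chi'^2)+\chi(\infty)^2 .
\end{equation}
The physical perturbations form the subspace $\cX_0$ on which $\alpha(\infty)=\chi(\infty)=0$.

The form $Q$ is the Hessian of (\ref{eq:U}) at fixed $\Phi$. Adding $U_\Lambda\ell^2=0$ to simplify it, we obtain
\begin{align}
Q=\int\Big\{e^\Phi\Big[&\cV\Big(\frac{r\zeta}\cV-\frac n\nu\ell\Big)^2-\Big(\frac{1+8\pi r^2p}c-12c^3\Phi'h'\Big)\ell^2+r^2c\,(\chi'^2-2\varphi'\chi'\ell)\nonumber\\
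&+4c(1-3c^2)\Phi'\,\ell\,(h_\varphi\chi)'\Big]-2w\,(h_{\varphi\varphi}\chi^2)'\Big\}.\label{eq:Q}
\end{align}
Both $\nu$ and $n/\nu$ are bounded by our assumptions on the EoS. We set them to zero outside the star, where $\zeta$ is a dummy variable that only adds a positive term to $Q$.

Substituting (\ref{eq:ell}) in (\ref{eq:T}) and integrating the $\chi\chi'$ term by parts gives, on $\cX_0$,
\begin{align}
K&=\int e^{-\Phi}\Big[K_1\chi^2-\frac{4(1-c^2)\mu h_\varphi}{c^2Z}\alpha\chi+\frac{\mu\alpha^2}{c^2a'}\Big],\label{eq:K}\\
K_1&=\frac{r^2}c\Big(1-\frac{4(1-c^2)h'}Z\Big)+4h_\varphi^2e^{-\Phi}\Big[\frac{e^\Phi(1-c^2)^2}{cZ}\Big]'.\nonumber
\end{align}
The last term of (\ref{eq:K}) is integrated over the star and is finite. Indeed, the Cauchy-Schwarz inequality gives $\alpha^2\le Cr^3\|X\|^2$ near the center. It also gives $\alpha^2\le Cn\|X\|^2$ near the surface, because $n'=-\nu^2\mu\Phi'$.

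We call the solution \emph{hyperbolic} if, for some $\eta>0$,
\begin{itemize}
\item $Z\ge\eta r$ and $K\ge\eta\int(r^2\chi^2+\alpha^2/a')$;
\item after substitution of (\ref{eq:ell}), the terms of $Q$ quadratic in $(\zeta,\chi')$ are bounded below by $\eta\int(\zeta^2+r^2\chi'^2)$.
\end{itemize}
For such a solution, \emph{the number of growing radial modes equals the Morse index of $Q$ on $\cX_0$}.

To see this, discard the dummy variable and note that $|\alpha|\le C\min(r^{3/2},1)\|X\|$ and $|\chi|\le C(1+r^{-1/2})\|X\|$. By dominated convergence, the terms of $Q$ containing an undifferentiated $\alpha$ or $\chi$ are compact. Thus $Q$ is a coercive form plus a compact one, and its index is finite. Next, $Q+CK$ is coercive for large $C$. Otherwise there would be unit vectors with $K\to0$ and $\limsup Q\le0$, and these would tend weakly to zero, forcing $\liminf Q\ge\eta$. So $Q$ is a closed semibounded form in the Hilbert space defined by $K$. Vectors with finite $K$ are dense in $\cX_0$, and the claim follows from the min-max principle.

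The link between $Q$ and the equilibrium sequences is the following identity. If $X$ is tangent to a family of static solutions, then for all $\tilde X\in\cX$
\begin{equation}\label{eq:tangent}
Q(X,\tilde X)=\delta\mu_\infty\,\tilde\alpha(\infty)+\delta j(\infty)\,\tilde\chi(\infty).
\end{equation}
To derive it, multiply the linearized $\Lambda$, $\varphi$ and $a$ equations by $\tilde\ell$, $\tilde\chi$ and $\tilde\alpha$, and integrate by parts. The boundary terms give the right-hand side. The terms without $\delta\Phi$ give the left-hand side. The rest is $\int(\delta\Phi\,\tilde\delta U+\delta\Phi'\,\tilde\delta U_{\Phi'})$, where $\tilde\delta$ is the variation along $\tilde X$ at fixed $\Phi$. By (\ref{eq:dU}) and (\ref{eq:first}), this equals $[\delta\Phi\,e^\Phi\tilde\delta m]_0^\infty=0$.

As a first consequence, Sorkin's turning point argument \cite{Sorkin81} becomes a statement about dynamical modes.

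\begin{proposition}\label{prop:cusp}
Let $\beta$ and $\kappa$ be arbitrary. Along a smooth sequence of hyperbolic solutions with $\varphi(\infty)=0$, suppose that $\delta M_0$ changes sign at an isolated zero where $\delta\mu_\infty\ne0$. Then, near this cusp, the branch that is heavier at equal $M_0$ has a growing radial mode.
\end{proposition}

\begin{proof}
Choose a pure fluid perturbation $W$ of bounded norm with $\alpha(\infty)=1$. If $X$ is the tangent, then $X-\delta M_0W\in\cX_0$, and (\ref{eq:tangent}) gives
\begin{equation}
Q[X-\delta M_0W]=-\delta\mu_\infty\,\delta M_0+(\delta M_0)^2Q[W].
\end{equation}
Near the cusp this is negative on the side where $d\mu_\infty/dM_0>0$. Since $dM=\mu_\infty dM_0$, the function $M(M_0)$ is convex on that side and concave on the other. The two sides have a common tangent, so the convex one is heavier.
\end{proof}

To prove stability we must also control the other directions in $\cX_0$.

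\begin{lemma}\label{lem:stab}
Take a sequence of stars along which $(s,z)$ converges, and either $\eps\to0$, or $s\to0$ at fixed $\eps$. Let $Q_0$ be the form belonging to the limit. Then all stars far enough along the sequence are hyperbolic, and:

(a) if $Q_0$ has a negative direction in $\cY$, they have a growing mode;

(b) if $Q_0\ge0$, they have no growing mode when $S_s\ge0$ and exactly one when $S_s<0$.
\end{lemma}

\begin{proof}
The quantities $h_\varphi$ and $\varphi'$ carry a factor $\sqrt\eps$ in the first case and $s$ in the second. By (\ref{eq:alg}) and (\ref{eq:volterra}), $rb'$ and $rv'$ are bounded near the center. Hence $Z/r\to1$ and $cK_1/r^2\to1$ uniformly, and the mixed terms in $K$ and $Q$ become arbitrarily small. This proves hyperbolicity.

Furthermore, $\|\ell-\mu\alpha/(cr)\|_{L^2}=o(1)\|X\|$. The functions $\nu$ and $n/\nu$ converge boundedly almost everywhere, and so in $L^2$. Since $|\alpha|/r\le C\|X\|$, we obtain, in the norm of bounded forms on $\cX$,
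\begin{equation}\label{eq:limit}
Q\longrightarrow Q_{\rm GR}[\zeta]+Q_0[\chi].
\end{equation}
The nonzero functional $X\mapsto\alpha(\infty)$ also converges in norm. Here $Q_{\rm GR}$ is the GR pulsation energy. On $\alpha(\infty)=0$ it is positive by hypothesis, and thus coercive. Part (a) follows, and so does (b) in the first case of (\ref{eq:alt}).

In the second case, let $X$ be the tangent $\eps^{-1/2}\partial_s$ to the family of Lemma~\ref{lem:shoot}. It has $\alpha(\infty)=0$, $\chi(\infty)=S_s$ and $\delta j(\infty)=-D_s$. Let $\Theta=(0,1)$ be the constant scalar perturbation, and put $Y=X-S_s\Theta\in\cX_0$. By (\ref{eq:tangent}),
\begin{equation}
\begin{gathered}
Q(Y,\tilde X)=-S_s\,Q(\Theta,\tilde X)\qquad(\tilde X\in\cX_0),\\
Q(\Theta,Y)=-D_s-S_sQ[\Theta].
\end{gathered}
\end{equation}
The last expression is eventually negative, because $S_s\to0$ and $D_s$ has a positive limit. Therefore $Q[Y]$ has the sign of $S_s$. Moreover, the hyperplane $\{\tilde X\in\cX_0:Q(\Theta,\tilde X)=0\}$ is a $Q$-orthogonal complement of $Y$.

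In the limit, the form (\ref{eq:limit}) is nonnegative on $\cX_0$, and its kernel, spanned by $(0,\chi_0)$, is transverse to this hyperplane. So the limit form is coercive on the hyperplane. By norm convergence, the same holds for $Q$ far along the sequence. The index is thus $1$ if $S_s<0$ and $0$ otherwise.
\end{proof}

The lemma settles the behavior near a bifurcation point for every $\beta$. This is a case of exchange of stability \cite{CR73}.

\begin{proposition}\label{prop:bif}
For each $M_0\in I$ and each $\sigma$ there is a number $\kappa_0$, independent of $\beta$ and $\kappa$, with the following property. Consider scalarized stars sufficiently close to the bifurcation point $\lambda=\lambda_c(M_0)$. If $\kappa>\beta/2+\kappa_0$, they coexist with a stable GR star and have exactly one growing radial mode. If $\kappa<\beta/2+\kappa_0$, they are stable and the GR star of the same baryon mass is not.
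\end{proposition}

\begin{proof}
Substitute $\psi=s\tilde\psi$. The equations of Lemma~\ref{lem:shoot} keep their form, with $\eps$ replaced by $\eps s^2$ and $H$ by
\begin{equation}
\frac{H(s\tilde\psi)}{s^2}=\frac{\sigma\lambda^2}2\Big[\tilde\psi^2+\eps s^2\Big(\kappa-\frac\beta2\Big)\tilde\psi^4+O(s^4)\Big].
\end{equation}
Thus $\Sigma=S/s$ is $C^1$ in $s^2$. At the bifurcation point its derivative is the sum of a contribution from the quartic term and one from the backreaction,
\begin{equation}
\frac{\partial\Sigma}{\partial(s^2)}=-\eps B\Big(\kappa-\frac\beta2-\kappa_0\Big),
\end{equation}
where $B$ and $\kappa_0$ depend only on the GR star and on $\sigma$.

To find $B$, we omit the backreaction. Green's identity for (\ref{eq:test}) and $u$ gives $SD_u=-\int qu\,(\gamma F_\psi-\lambda_c^2\psi)$, where $D_u=-\lim_{r\to\infty}Pu'>0$. By (\ref{eq:u4}), $B=6D_u^{-1}\int Pu^2u'^2>0$.

On a nearby scalarized star $\Sigma=0$, so $S_s=2s^2\,\partial\Sigma/\partial(s^2)$. By the mean value theorem, the GR star with the same parameters has $S_s=\Sigma|_{s=0}$ of the opposite sign. Now apply Lemma~\ref{lem:stab}(b) to both stars.
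\end{proof}

\subsection{The gravitational phase transition}

It remains to prove (iii)--(v). For (iii) and (iv), compactness allows us to work near a fixed $z_0\in\cP$.

Let $s_i\ge0$ be the central values of the nonnegative minimizers of $E$ at $z_0$. There are finitely many of them, and each has $Q_0\ge0$. If $\gamma>\gamma_t$, all $s_i$ are positive. If $\gamma=\gamma_t$, at least one is. Indeed, the minimizers for $\gamma\downarrow\gamma_t$ have $s\in[s_*,s^*]$, so a subsequence converges to a nontrivial solution with $E=0$.

\emph{The function $S$ changes sign at each $s_i$.} We claim that, at $(z_0,\eps=0)$, it passes from negative to positive values. This is clear if $S_s>0$. Otherwise $S=C(s-s_i)^N+\dots$ with $N\ge2$ and $C\neq0$, and $D_s>0$ by (\ref{eq:alt}). The function $\psi-S$ belongs to $\cY$. Since $D=\gamma\int qF_\psi$, we have $E[\psi-S]={\cal E}+DS+O(S^2)$. Also $({\cal E}+DS)_s=SD_s$, and hence
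\begin{equation}
0\le E[\psi-S]-\min E=\frac{CD_s(s_i)}{N+1}(s-s_i)^{N+1}+O\big(|s-s_i|^{N+2}\big).
\end{equation}
So $N$ is odd and $C>0$, as claimed.

\emph{An exact Landau function.} By (\ref{eq:alt}), there is a constant $A$ with $D_s+AS_s>0$ at every $s_i$. Choose small disjoint closed intervals $J_i$ around the $s_i$, on which this inequality holds and $S$ has no other zero. For $(z,\eps)$ near $(z_0,0)$ the inequality persists, and $S$ stays negative at the left end of each $J_i$ and positive at the right end. Define
\begin{equation}
\cF={\cal E}+DS+\tfrac12AS^2,\qquad\text{so that}\qquad\cF_s=S\,(D_s+AS_s).
\end{equation}
This is a modification of the Legendre-transformed energy of \cite{DEF96}. Its critical points in $J_i$ are exactly the stars, and by (\ref{eq:mass}) its critical values are $(M-M_{\rm GR})/\eps$.

The minimum of $\cF$ on $J_i$ is attained in the interior. At every point where it is attained, $S=0$ and $S_s\ge0$. Such points tend to $s_i$ as $(z,\eps)\to(z_0,0)$, so by Lemma~\ref{lem:stab}(b) they are stable stars.

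\emph{Proof of (iii).} Let $\gamma\ge\gamma_t$ at $z_0$, and take $s_i>0$ with $J_i\subset(0,\infty)$. We have just found a stable scalarized star in $J_i$. Its limiting profile is positive and has $D>0$. Since $\psi$ converges uniformly, and so does $d\psi/dx$ near $x=0$, the star has no nodes.

By (\ref{eq:gap}), $S$ has a first positive zero $s_-$, which lies to the left of $J_i$. For small $s>0$ the field is positive on $[0,\infty]$, because $\chi_0$ is. As $s$ increases to $s_-$, a zero at finite radius could first appear only as a double zero. There $\psi=j=0$, which forces $\psi\equiv0$. So the star at $s_-$ has no nodes either.

At $s_-$ we have $S_s\le0$. If $S_s=0$, the tangent to the family is a static zero mode. If $S_s<0$, either case of Lemma~\ref{lem:stab} gives a growing mode for small $\eps$. These conclusions hold on a neighborhood of the compact set $\cP\cap\{\gamma\ge\gamma_t\}$, which provides $\delta$.

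\emph{Proof of (iv).} As $(z,\eps)\to(z_0,0)$, stars with $s\ge0$ outside the $J_i$ can accumulate only at solutions of (\ref{eq:test}) with $E>\min E$. By (\ref{eq:mass}), they are eventually not the lightest. Therefore the least mass is
\begin{equation}
M_{\min}=M_{\rm GR}+\eps\min_i\min_{J_i}\cF .
\end{equation}
This is continuous in $z$ and has the stated expansion. Up to the sign of $\varphi$, each lightest star minimizes $\cF$ on some $J_i$, and so it is stable.

\emph{Proof of (v).} Take $\cP$ to be the image of the path. At its initial point, $E\ge\frac12(1-\gamma/\gamma_t)\int P\psi'^2$. The only minimizer is $\psi=0$, so (\ref{eq:gap}) gives $M_{\min}=M_{\rm GR}$ for small $\eps$. At the final point, $M_{\min}<M_{\rm GR}$ by (iv).

Consider the infimum of the path parameters for which $M_{\min}<M_{\rm GR}$. By continuity, $M_{\min}=M_{\rm GR}$ there. Approach this point through parameters with $M_{\min}<M_{\rm GR}$. The corresponding lightest stars have $s\in[s_*,s^*]$, so a subsequence converges to a scalarized star of mass $M_{\rm GR}$. It is stable by (iv). This completes the proof of the theorem.

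\section{Discussion}

We have shown that the gravitational phase transition found numerically in \cite{DKSY} exists for every EoS in a wide class and for both signs of the coupling. When the backreaction is small, it can be placed at any mass on a strictly stable GR sequence. The scalarized phase is stable against radial perturbations in which the metric, the fluid and the scalar field all take part. Large $\beta$ is not necessary: for any fixed $\beta$, the theorem applies at sufficiently large $\kappa$, with $\lambda\propto(\beta/\kappa)^{1/4}$. The case $\tau=0$ gives stable scalarized stars in a theory without a tachyonic instability.

The threshold $\kappa/\beta=1/2$ is universal although the Gauss-Bonnet invariant changes sign inside the star. The reason is that Lemma~\ref{lem:picone} and Eq.~(\ref{eq:u4}) trade the curvature for positive gradient terms. Part (ii) also bounds the extent of hysteresis without reference to the EoS: as $\eps\to0$, scalarized stars require $\lambda^2/\lambda_c^2\ge\tau/L$.

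These conclusions are consistent with the numerical literature. The two-branch examples $(\beta,\kappa)=(400,1050)$ and $(800,1050)$ of \cite{DKSY} both have $\kappa>\beta/2$. The much larger $\kappa$ needed there for the positive coupling is to be expected, since $\beta$ was taken as large as $3200$ in that case. At finite $\beta$, Proposition~\ref{prop:bif} shifts the local threshold by the constant $\kappa_0$. The first-order onset seen in \cite{Yamak26} for $\kappa=0$ and small $\beta$ corresponds to $\kappa_0<0$, and the proposition proves that such short branches start out unstable. This does not conflict with part (ii), in which $\lambda$ stays a fixed distance below $\lambda_c$. Proposition~\ref{prop:cusp} justifies reading an instability from a binding energy cusp, provided the explicit hyperbolicity conditions hold.

Several questions remain. We have not estimated $\eps_0$, so the theorem does not certify any particular published model, and it does not cover the strongly backreacting regime in which branches terminate. We have not shown that there are exactly two nodeless scalarized stars. Nonradial perturbations, rotation and a scalar field mass also require further work.

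\begin{thebibliography}{99}

\bibitem{DEF93} T.~Damour and G.~Esposito-Far\`ese, Phys. Rev. Lett. {\bf 70}, 2220 (1993).

\bibitem{Kuan22} H.-J.~Kuan, A.~G.~Suvorov, D.~D.~Doneva, and S.~S.~Yazadjiev, Phys. Rev. Lett. {\bf 129}, 121104 (2022).

\bibitem{DEF96} T.~Damour and G.~Esposito-Far\`ese, Phys. Rev. D {\bf 54}, 1474 (1996).

\bibitem{Unluturk25} K.~\.I.~\"Unl\"ut\"urk, S.~Tuna, O.~K.~Yamak, and F.~M.~Ramazano\u{g}lu, Phys. Rev. Lett. {\bf 135}, 061401 (2025).

\bibitem{Muniz25} J.~V.~M.~Muniz, N.~Ortiz, and R.~F.~P.~Mendes, Phys. Rev. D {\bf 112}, 064037 (2025).

\bibitem{Ozinan26} M.~\"Ozinan, K.~\.I.~\"Unl\"ut\"urk, and F.~M.~Ramazano\u{g}lu, Phys. Rev. D {\bf 114}, 024054 (2026).

\bibitem{Cembranos26} J.~A.~R.~Cembranos, \emph{Baryon-number conservation pushes spontaneous scalarization toward first order}, arXiv:2612.44037.

\bibitem{Silva18} H.~O.~Silva, J.~Sakstein, L.~Gualtieri, T.~P.~Sotiriou, and E.~Berti, Phys. Rev. Lett. {\bf 120}, 131104 (2018).

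\bibitem{DY18} D.~D.~Doneva and S.~S.~Yazadjiev, JCAP {\bf 04}, 011 (2018).

\bibitem{DY22} D.~D.~Doneva and S.~S.~Yazadjiev, Phys. Rev. D {\bf 105}, L041502 (2022).

\bibitem{DKSY} D.~D.~Doneva, C.~J.~Kr\"uger, K.~V.~Staykov, and P.~Y.~Yordanov, \emph{Neutron stars in Gauss-Bonnet gravity -- nonlinear scalarization and gravitational phase transitions}, arXiv:2306.16988.

\bibitem{Yamak26} O.~K.~Yamak, K.~V.~Staykov, F.~M.~Ramazano\u{g}lu, D.~D.~Doneva, and S.~S.~Yazadjiev, \emph{Missing solutions in scalar-Gauss-Bonnet gravity}, arXiv:2611.06246.

\bibitem{Kase22} R.~Kase and S.~Tsujikawa, \emph{Relativistic star perturbations in Horndeski theories with a gauge-ready formulation}, arXiv:2110.12728.

\bibitem{Minamitsuji22} M.~Minamitsuji and S.~Tsujikawa, \emph{Stability of neutron stars in Horndeski theories with Gauss-Bonnet couplings}, arXiv:2207.04461.

\bibitem{Hansraj26} S.~Hansraj, arXiv:2611.14212.

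\bibitem{Parida26} S.~Parida, \emph{Nonlinear completions of the Ricci coupling in black-hole scalarization}, arXiv:2610.03779.

\bibitem{Mendes18} R.~F.~P.~Mendes and N.~Ortiz, Phys. Rev. Lett. {\bf 120}, 201104 (2018).

\bibitem{Blazquez22} J.~L.~Bl\'azquez-Salcedo, D.~D.~Doneva, J.~Kunz, and S.~S.~Yazadjiev, Phys. Rev. D {\bf 105}, 124005 (2022).

\bibitem{Read09} J.~S.~Read, B.~D.~Lackey, B.~J.~Owen, and J.~L.~Friedman, Phys. Rev. D {\bf 79}, 124032 (2009).

\bibitem{Chandra64} S.~Chandrasekhar, Astrophys. J. {\bf 140}, 417 (1964).

\bibitem{Yagi16} K.~Yagi, L.~C.~Stein, and N.~Yunes, Phys. Rev. D {\bf 93}, 024010 (2016).

\bibitem{BrownHess} K.~J.~Brown and P.~Hess, Differential Integral Equations {\bf 3}, 201 (1990).

\bibitem{Sorkin81} R.~Sorkin, Astrophys. J. {\bf 249}, 254 (1981).

\bibitem{CR73} M.~G.~Crandall and P.~H.~Rabinowitz, Arch. Rational Mech. Anal. {\bf 52}, 161 (1973).

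\end{thebibliography}
\end{document}
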